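\documentclass[10pt,twoside]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\sph}{\mathbb{S}^{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Geodesic distance Riesz energy and intersections of hemispheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bilyk, Dai, and Matzke which describes the extremizers of the geodesic distance Riesz energy on $\sph$ for all exponents $\delta>-d$. It rests on two elementary facts: the formula for the area of a lune, and the fact that the centroid of a hemisphere lies on its axis. Bounded, logarithmic, and singular potentials are treated at once, with no spherical harmonics, no expansion of the arccosine, and no regularization. The same identity yields the sharp order of the gap between the optimal discrete and continuous energies.
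\end{abstract}

\maketitle

\section{Introduction}

This note concerns probability measures on the unit sphere $\sph\subset\RR^{d+1}$, $d\ge1$, which optimize the average of a power of the geodesic distance $\rho(x,y)=\arccos(x\cdot y)$.

We write $\mathcal B$ for the set of Borel probability measures on $\sph$, $\sigma\in\mathcal B$ for the normalized surface measure, and $\delta_p$ for the unit mass at $p$. The \emph{geodesic distance energy} of $\mu\in\mathcal B$ is
\[
I_{d,\delta}(\mu)=\int_{\sph}\int_{\sph}F_\delta(x\cdot y)\,d\mu(x)\,d\mu(y),\qquad
F_\delta(x\cdot y)=\begin{cases}\rho(x,y)^\delta,&\delta\ne0,\\ \log\big(\pi/\rho(x,y)\big),&\delta=0,\end{cases}
\]
where $F_\delta(1)=+\infty$ for $\delta\le0$. For powers of the Euclidean distance, Bj\"orck \cite{Bj} found that the maximizers change character at $\delta=2$. In the geodesic case this happens at $\delta=1$.

\begin{thm}[Bilyk--Dai \cite{BD}, Bilyk--Dai--Matzke \cite{BDM}]\label{main}
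Let $d\ge1$, and consider $I_{d,\delta}$ on $\mathcal B$.
\begin{enumerate}[\rm (i)]
\item If $-d<\delta\le0$, then $\sigma$ is the unique minimizer.
\item If $0<\delta<1$, then $\sigma$ is the unique maximizer.
\item If $\delta=1$, the maximizers are exactly the centrally symmetric measures.
\item If $\delta>1$, the maximizers are exactly the measures $\frac12(\delta_p+\delta_{-p})$, $p\in\sph$.
\end{enumerate}
\end{thm}

On the circle, parts (i) and (ii) are due to Brauchart, Hardin, and Saff \cite{BHS}. In general they were proved in \cite{BD} by finding the signs of the Gegenbauer coefficients of $F_\delta$ and, for $\delta\le0$, approximating $F_\delta$ by continuous potentials. General criteria for singular potentials, again based on orthogonal expansions, appeared later in \cite{BMN,BG}. Parts (iii) and (iv) were proved in \cite{BDM}, where spherical harmonics settle the case of equality. Part (ii) also follows from a general fact about metrics of negative type noted by Lyons \cite{Ly1}.

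The simplest earlier proof known to us is that of Tan \cite{Tan}, which covers (ii)--(iv). It expands $(\arccos t)^\delta$ in powers of $t=x\cdot y$, finds the signs of the coefficients by an induction on derivatives, checks convergence at $t=\pm1$, and compares moment tensors.

Here we expand instead in powers of $1-\rho/\pi$, which has three advantages. The expansion is just the binomial (or logarithmic) series, so its signs are visible. The variable is non-negative, so termwise integration is automatic, and (i) costs nothing beyond (ii). Finally, $(1-\rho(x,y)/\pi)^n$ is proportional to the probability that $n$ random hemispheres all contain $x$ and $y$, so each term is a mean square. Both equality cases come from the formula for the centroid of a hemisphere.

In \S\ref{s.prelim} we prove two propositions about intersections of hemispheres, and in \S\ref{s.int} we deduce Theorem \ref{main}. These two sections use only basic integration theory and the density of polynomials in $C(\sph)$. In \S\ref{s.disc}, which is not needed for Theorem \ref{main}, the same expansion gives the discrete energy asymptotics of \cite{BD}, without the estimates of Gegenbauer coefficients required there.

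\section{Preliminaries}\label{s.prelim}

For $z\in\RR^{d+1}\setminus\{0\}$ let $H(z)=\{x\in\sph:x\cdot z>0\}$, and for $\zz=(z_1,\dots,z_n)\in(\sph)^n$ let $H(\zz)=H(z_1)\cap\dots\cap H(z_n)$. Put
\[
K(x,y)=1-\frac{\rho(x,y)}{\pi}\in[0,1].
\]
For $\mu\in\mathcal B$ and $n\ge1$ we define an energy and a mean square discrepancy:
\begin{align*}
J_n(\mu)&=\int_{\sph}\int_{\sph}K(x,y)^n\,d\mu(x)\,d\mu(y),\\
D_n(\mu)&=2^n\int_{(\sph)^n}\big(\mu(H(\zz))-\sigma(H(\zz))\big)^2\,d\sigma^n(\zz)\ \ge\ 0.
\end{align*}
They are linked by an identity of Stolarsky type.

\begin{prop}\label{p.id}
For all $\mu\in\mathcal B$ and $n\ge1$, we have $J_n(\mu)=J_n(\sigma)+D_n(\mu)$.
\end{prop}

The second statement takes care of the equality cases.

\begin{prop}\label{p.eq}
Let $\mu\in\mathcal B$.
\begin{enumerate}[\rm (a)]
\item If $D_n(\mu)=0$ for all $n\ge1$, then $\mu=\sigma$.
\item If $D_1(\mu)=0$, then $\mu$ is centrally symmetric.
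\end{enumerate}
\end{prop}

Each proposition comes from one classical formula.

\begin{lem}
There is a constant $c=c(d)>0$ such that, for all $x,y\in\sph$,
\begin{align}
2\int_{\sph}\one_{H(z)}(x)\,\one_{H(z)}(y)\,d\sigma(z)&=K(x,y),\label{lune}\\
\int_{\sph}\one_{H(z)}(x)\,z\,d\sigma(z)&=c\,x.\label{centroid}
\end{align}
\end{lem}

\begin{proof}
Project $z$ orthogonally onto a two-dimensional subspace containing $x$ and $y$. The direction of the projection is uniformly distributed on the unit circle, and the half-circles centered at $x$ and $y$ overlap in an arc of length $\pi-\rho(x,y)$. This gives \eqref{lune}. In \eqref{centroid}, the component orthogonal to $x$ vanishes by symmetry. The component along $x$ is $c=\int\max\{x\cdot z,0\}\,d\sigma(z)$, which is positive and independent of $x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.id}]
Multiplying $n$ copies of \eqref{lune}, we get
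\begin{equation}\label{power}
K(x,y)^n=2^n\int_{(\sph)^n}\one_{H(\zz)}(x)\,\one_{H(\zz)}(y)\,d\sigma^n(\zz).
\end{equation}
Integrate in both $x$ and $y$ against $\mu-\sigma$. The right side becomes $D_n(\mu)$. By rotational invariance, $\int K(x,y)^n\,d\sigma(y)=J_n(\sigma)$ for every $x$, so the left side becomes $J_n(\mu)-2J_n(\sigma)+J_n(\sigma)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.eq}]
(a) Apply linear forms $\ell_1,\dots,\ell_n$ to \eqref{centroid} and multiply:
\[
c^n\,\ell_1(x)\cdots\ell_n(x)=\int_{(\sph)^n}\one_{H(\zz)}(x)\,\ell_1(z_1)\cdots\ell_n(z_n)\,d\sigma^n(\zz).
\]
Since $\mu(H(\zz))=\sigma(H(\zz))$ for almost every $\zz$, the right side has integral zero against $\mu-\sigma$. Thus $\mu$ and $\sigma$ agree on all monomials. Polynomials are dense in $C(\sph)$, so $\mu=\sigma$.

(b) By assumption, $\mu(H(z))=\frac12$ for almost every $z$. Let $Q$ be a positive definite quadratic form, written as $Q(x)=|Ax|^2$ with $A$ invertible. The map $z\mapsto A^Tz/|A^Tz|$ is a diffeomorphism of $\sph$, so also $\mu(H(A^Tz))=\frac12$ for almost every $z$. Apply \eqref{centroid} at the point $Ax/|Ax|$, which lies in $H(z)$ exactly when $x\in H(A^Tz)$, and integrate against $\mu$:
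\[
c\int_{\sph}\frac{Ax}{|Ax|}\,d\mu(x)=\int_{\sph}\mu\big(H(A^Tz)\big)\,z\,d\sigma(z)=\frac12\int_{\sph}z\,d\sigma(z)=0.
\]
Cancelling $cA$, we find that
\[
\int_{\sph}x\,Q(x)^{-1/2}\,d\mu(x)=0
\]
for every positive definite $Q(x)=\sum_{i\le j}q_{ij}x_ix_j$. The integrand is jointly smooth in $x\in\sph$ and the coefficients $q_{ij}$, so we may differentiate under the integral sign. Each derivative $\partial/\partial q_{ij}$ lowers the power of $Q$ by one and brings out a non-zero multiple of $x_ix_j$. Take any $k\ge0$ such derivatives and then set $Q(x)=|x|^2$, which equals $1$ on $\sph$. This shows that every monomial of degree $2k+1$ has $\mu$-integral zero. Hence $\mu$ and its image under $x\mapsto-x$ agree on all monomials, and so they coincide.
\end{proof}

\emph{Remark.} Formula \eqref{power} is familiar from hashing by random hyperplanes \cite{Ch}. The case $n=1$ of Proposition \ref{p.id} is the hemisphere Stolarsky principle of \cite{BDM}, found independently by Skriganov \cite{Sk}, and the case $n=2$ corresponds to the identity for slices in \cite{BDM}. Statement (b) of Proposition \ref{p.eq} is known, and goes back to Funk and Schneider. It is proved with spherical harmonics in \cite{BDM} and with the Cram\'er--Wold theorem in \cite{Ly2}, which gives further references. We have not seen the centroid argument elsewhere.

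\section{Energy integrals}\label{s.int}

\begin{proof}[Proof of Theorem \ref{main}]
(i) and (ii). Let $-d<\delta<1$. Since $F_\delta=\pi^\delta(1-K)^\delta$ for $\delta\neq0$ and $F_0=-\log(1-K)$, the binomial and logarithmic series give
\begin{equation}\label{series}
F_\delta(x\cdot y)=a_0\pm\sum_{n=1}^\infty a_nK(x,y)^n,\qquad a_n>0\ \text{ for all } n\ge1,
\end{equation}
with the plus sign for $\delta\le0$ and the minus sign for $\delta>0$. Explicitly, $a_n=\pi^\delta\big|\binom{\delta}{n}\big|$ for $\delta\ne0$, while $a_0=0$ and $a_n=1/n$ for $\delta=0$. By monotone convergence, \eqref{series} holds also where $K=1$, and it can be integrated term by term against $\mu\times\mu$ for any $\mu\in\mathcal B$, the value $+\infty$ being allowed.

The energy $I_{d,\delta}(\sigma)$ is a multiple of $\int_0^\pi F_\delta(\cos\theta)\sin^{d-1}\theta\,d\theta$, which is finite because $\delta>-d$. Proposition \ref{p.id} therefore yields
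\begin{equation}\label{key}
I_{d,\delta}(\mu)=I_{d,\delta}(\sigma)\pm\sum_{n=1}^\infty a_nD_n(\mu).
\end{equation}
By Proposition \ref{p.eq}(a), the sum is strictly positive unless $\mu=\sigma$.

(iii) Since $\rho(x,y)+\rho(x,-y)=\pi$, every centrally symmetric measure, including $\sigma$, has energy $\pi/2$. Proposition \ref{p.id} with $n=1$ then reads $I_{d,1}(\mu)=\frac\pi2-\pi D_1(\mu)$. So the maximum is $\pi/2$, and by Proposition \ref{p.eq}(b) only symmetric measures attain it.

(iv) We argue as in \cite{BDM}. For $\delta>1$ we have $\rho^\delta\le\pi^{\delta-1}\rho$, with equality exactly when $\rho\in\{0,\pi\}$. Hence
\[
I_{d,\delta}(\mu)\le\pi^{\delta-1}I_{d,1}(\mu)\le\pi^\delta/2.
\]
Equality holds throughout if and only if $y=\pm x$ for $\mu\times\mu$-almost all $(x,y)$ and $\mu$ is symmetric. By Fubini's theorem, the first condition says that $\mu$ is carried by some pair $\{p,-p\}$. The second says that the two masses are equal.
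\end{proof}

\section{Discrete energy}\label{s.disc}

For a set $X=\{x_1,\dots,x_N\}$ of $N$ distinct points of $\sph$, put
\[
E_{d,\delta}(X)=\sum_{i<j}F_\delta(x_i\cdot x_j).
\]
Let $\mathcal E_{d,\delta}(N)$ be the infimum of this quantity if $\delta\le0$ and its supremum if $\delta>0$. We write $u\sim v$ when $u/v$ lies between two positive constants. All constants below depend only on $d$ and $\delta$. The following result is proved in \cite[\S5]{BD} for $d\ge2$; see \cite{BHS} for the circle.

\begin{thm}\label{t.disc}
Let $d\ge1$ and $-d<\delta<1$. For all large $N$,
\[
I_{d,\delta}(\sigma)-\frac{2}{N^2}\,\mathcal E_{d,\delta}(N)\sim
\begin{cases}N^{-1-\delta/d},&\delta\ne0,\\ N^{-1}\log N,&\delta=0.\end{cases}
\]
\end{thm}

One direction is the standard random sampling argument, as in \cite{KS,BD}. It uses one published fact \cite[\S6.4]{DX}: for every $N$, the sphere can be partitioned into Borel sets $R_1,\dots,R_N$ with $\sigma(R_j)=1/N$ and geodesic diameter at most $r=C_dN^{-1/d}$. For the other direction we keep only the diagonal terms in the tail of a power series. This device is borrowed from Bilyk and Brauchart \cite{BB}, who applied it to the expansion of Euclidean distances in powers of $x\cdot y$.

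\begin{proof}[Proof of Theorem \ref{t.disc}]
Let $\Delta(X)=I_{d,\delta}(\sigma)-2N^{-2}E_{d,\delta}(X)$. We must estimate $\inf_X\Delta(X)$ for $\delta>0$ and $\sup_X\Delta(X)$ for $\delta\le0$.

Choose $x_j\in R_j$ independently and uniformly. Then
\[
\mathbb E\,\Delta(X)=\sum_{j=1}^N\int_{R_j}\int_{R_j}F_\delta(x\cdot y)\,d\sigma(x)\,d\sigma(y).
\]
This is at most $r^\delta/N$ for $\delta>0$, at least $r^\delta/N$ for $\delta<0$, and at least $N^{-1}\log(\pi/r)$ for $\delta=0$. We obtain the upper bound for $\delta>0$ and the lower bound for $\delta\le0$.

For the opposite bounds, observe that $\big|\binom\delta n\big|=\frac{|\delta|}{n}\prod_{j=1}^{n-1}(1-\delta/j)$, so the coefficients in \eqref{series} satisfy $a_n\sim n^{-1-\delta}$. Also,
\[
J_n(\sigma)\le C\int_0^\infty e^{-n\theta/\pi}\,\theta^{d-1}\,d\theta=C_1n^{-d}.
\]
Set $M=(2C_1N)^{1/d}$, so that $J_n(\sigma)\le 1/(2N)$ for $n>M$. Let $X$ be arbitrary and let $\mu=\frac1N\sum_j\delta_{x_j}$. Then
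\begin{equation}\label{max}
J_n(\mu)\ge\max\{J_n(\sigma),\,1/N\}.
\end{equation}
The first bound follows from Proposition \ref{p.id}. The second is the contribution of the diagonal terms, since $K\ge0$ and $K(x,x)=1$.

If $\delta>0$, then $\Delta(X)=I_{d,\delta}(\sigma)-I_{d,\delta}(\mu)$, and \eqref{series} and \eqref{max} give
\[
\Delta(X)=\sum_{n\ge1}a_n\big(J_n(\mu)-J_n(\sigma)\big)\ge\frac1{2N}\sum_{n>M}a_n\sim N^{-1-\delta/d}.
\]
If $\delta\le0$, we use $N^{-2}\sum_{i\ne j}K(x_i,x_j)^n=J_n(\mu)-1/N$ together with \eqref{series} and \eqref{max}:
\begin{align*}
\Delta(X)&=\frac{a_0}N+\sum_{n\ge1}a_n\Big(J_n(\sigma)+\frac1N-J_n(\mu)\Big)\\
&\le\frac1N\sum_{0\le n\le M}a_n+C_1\sum_{n>M}a_nn^{-d}.
\end{align*}
The last line is of order $N^{-1-\delta/d}$ for $-d<\delta<0$, and of order $N^{-1}\log N$ for $\delta=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} D.~Bilyk and J.~S.~Brauchart, \emph{On the lower bounds for the spherical cap discrepancy}, arXiv:2502.15984.

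\bibitem{BD} D.~Bilyk and F.~Dai, \emph{Geodesic distance Riesz energy on the sphere}, Trans. Amer. Math. Soc. \textbf{372} (2019); arXiv:1612.08442.

\bibitem{BDM} D.~Bilyk, F.~Dai, and R.~Matzke, \emph{The Stolarsky principle and energy optimization on the sphere}, Constr. Approx. \textbf{48} (2018); arXiv:1611.04420.

\bibitem{BG} D.~Bilyk and P.~J.~Grabner, \emph{Positive definite singular kernels on two-point homogeneous spaces}, arXiv:2410.22104.

\bibitem{BMN} D.~Bilyk, R.~W.~Matzke, and J.~Nathe, \emph{Geodesic distance Riesz energy on projective spaces}, arXiv:2409.16508.

\bibitem{Bj} G.~Bj\"orck, \emph{Distributions of positive mass, which maximize a certain generalized energy integral}, Ark. Mat. \textbf{3} (1956).

\bibitem{BHS} J.~S.~Brauchart, D.~P.~Hardin, and E.~B.~Saff, \emph{Discrete energy asymptotics on a Riemannian circle}, Unif. Distrib. Theory \textbf{7} (2012).

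\bibitem{Ch} M.~Charikar, \emph{Similarity estimation techniques from rounding algorithms}, Proc. 34th ACM Symposium on Theory of Computing, 2002.

\bibitem{DX} F.~Dai and Y.~Xu, \emph{Approximation Theory and Harmonic Analysis on Spheres and Balls}, Springer, 2013.

\bibitem{KS} A.~B.~J.~Kuijlaars and E.~B.~Saff, \emph{Asymptotics for minimal discrete energy on the sphere}, Trans. Amer. Math. Soc. \textbf{350} (1998).

\bibitem{Ly1} R.~Lyons, \emph{Distance covariance in metric spaces}, Ann. Probab. \textbf{41} (2013).

\bibitem{Ly2} R.~Lyons, \emph{Strong negative type in spheres}, Pacific J. Math. \textbf{307} (2020); arXiv:1905.02863.

\bibitem{Sk} M.~M.~Skriganov, \emph{Point distributions in compact metric spaces}, Mathematika \textbf{63} (2017).

\bibitem{Tan} Y.~S.~Tan, \emph{Energy optimization for distributions on the sphere and improvement to the Welch bounds}, Electron. Commun. Probab. \textbf{22} (2017); arXiv:1612.06343.

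\end{thebibliography}

\end{document}
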